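\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Visit}{\textnormal{\scshape Visit}}
\newcommand{\BSR}{\textnormal{\scshape Basis Sequence Reconfiguration}}
\SetKwProg{Proc}{procedure}{}{}

\title{A short proof for basis sequence reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two sequences of pairwise disjoint matroid bases, \BSR{} asks whether one can be transformed into the other by single-element exchanges that keep the bases disjoint.
Hanaka, Iwamasa, Kobayashi, Okada, and Saito characterized the yes-instances by the coloops of the matroid union and solved the problem in polynomial time with basis oracles.
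We give a short and elementary proof of their theorem.
One sequence makes a depth-first tour in which every non-coloop is unused at some moment, and the other follows it greedily. At the end of the tour, the two coincide.
The proof also improves the quadratic bound on the number of exchanges to three times the total rank.
\begin{description}
\item[Keywords] Combinatorial reconfiguration, Matroids, Polynomial-time algorithm
\end{description}
\end{abstract}

\section{Introduction}

A spanning tree of a graph can be transformed into any other by a greedy rule: insert a missing edge of the target tree, and delete from the resulting cycle an edge that the target does not use.
The rule works for the bases of every matroid and is one of the basic examples in combinatorial reconfiguration~\cite{Ito}.
It can get stuck when several trees have to remain edge-disjoint, since every missing edge may be held by another tree.
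In this paper, we show that the greedy rule still suffices if the target is allowed to move.

Let $\mathbb M=(M_1,\dots,M_k)$ be a tuple of matroids whose ground sets may overlap.
A \emph{feasible basis sequence} is a tuple $\mathbb B=(B_1,\dots,B_k)$ of pairwise disjoint sets in which each $B_i$ is a basis of $M_i$.
Two such tuples are \emph{adjacent} if one arises from the other by replacing one element of one basis.
A \emph{reconfiguration sequence} of \emph{length} $\ell$ is a list $\langle\mathbb B_0,\dots,\mathbb B_\ell\rangle$ of feasible basis sequences in which consecutive members are adjacent; we then call $\mathbb B_0$ \emph{reconfigurable} to $\mathbb B_\ell$.
Hanaka, Iwamasa, Kobayashi, Okada, and Saito~\cite{HIKOS} introduced the following problem.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\BSR\\[2pt]
\textbf{Input:} Matroids $M_1,\dots,M_k$ and two feasible basis sequences $\mathbb B$ and $\mathbb B'$.\\
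\textbf{Question:} Is $\mathbb B$ reconfigurable to $\mathbb B'$?}}
\end{center}

Each matroid is accessed through a \emph{basis oracle}, which tells in polynomial time whether a given set is a basis.
Let $n$ be the size of the union of the ground sets, and let $r$ be the sum of the ranks.
We prove the following.

\begin{theorem}\label{thm:algorithm}
Given basis oracles, one can decide \BSR{} in polynomial time and, for a yes-instance, construct a reconfiguration sequence in polynomial time.
Moreover, $4rn$ oracle calls suffice, and the sequence has length at most $3r$.
\end{theorem}

The first sentence is the main theorem of~\cite{HIKOS}, where the bounds are $O(n^3)$ oracle calls and length $O(n^2)$.
The proof there finds a path, or a cycle with an attached path, in an exchangeability graph.
It removes shortcuts from this subgraph in three cases, and then schedules exchanges along it, certifying each intermediate basis by the unique-matching lemma.
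The coloops of the matroid union are located with the augmenting-path theorem for matroid union~\cite[Theorem~42.4]{Schrijver}.

Our proof needs none of these steps.
It rests on one observation: if a \emph{follower} greedily pursues a moving \emph{leader}, then the set of elements on which they disagree never grows from one round to the next.
Moreover, an element drops out of this set as soon as the leader leaves it unused.
It is therefore enough for the leader to leave each element unused once, as far as this is possible, and a depth-first search achieves that.
Both procedures perform single exchanges on their current bases, so no lemma on simultaneous exchanges is required.

\paragraph*{Related work.}
Theorem~\ref{thm:reconfigure} below, apart from its length bound, and the argument for its easy direction are due to~\cite{HIKOS}.
We know of no other proof of that characterization together with the algorithm.
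The same paper shows that shortest reconfiguration sequences are hard to approximate; we do not revisit this separate result.

Two of our ingredients are classical.
The greedy step is the single-matroid rule recalled above.
The spanning and counting argument in Lemma~\ref{lem:tour} goes back to Edmonds' work on matroid partition~\cite{Edmonds}. Our form of it, with exchanges actually carried out, is close to the proof of the tree-packing theorem in Diestel's book~\cite[Section~3.5]{Diestel}.
The step that we believe to be new is Lemma~\ref{lem:follow}.
It is in the spirit of couplings of Markov chains in which a coordinate agrees forever once it has been updated; see~\cite[Chapter~5]{LP}.

Wdowinski~\cite{Wdowinski} obtained sufficient conditions for reconfigurability by topological methods, including one for common independent sets of two matroids.
For independent transversals, Hajebi and Haxell~\cite{HH} gave an algorithm that also moves two solutions in step, guided by alternating trees.
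Basis sequences have also been studied under a different rule, in which two bases trade a pair of elements; see~\cite{BMS,KR}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $X+y$ and $X-x$ for $X\cup\{y\}$ and $X\setminus\{x\}$.
We use the following textbook facts about a matroid~\cite[Chapter~1]{Oxley}.
\begin{itemize}
\item[(M1)] For a basis $A$ and $y\notin A$, the set $A+y$ contains a unique circuit $C(A,y)$, and $y\in C(A,y)$.
For $x\in A$, the set $A-x+y$ is a basis if and only if $x\in C(A,y)$.
\item[(M2)] For bases $A,B$ and $y\in B\setminus A$, there is $x\in A\setminus B$ such that $A-x+y$ is a basis.
(Take any $x\in C(A,y)\setminus B$.)
\item[(M3)] The closure $\cl(X)$ contains $X$, and its independent subsets have size at most $|X|$.
If $C$ is a circuit, $y\in C$, and $C-y\subseteq\cl(X)$, then $y\in\cl(X)$.
\end{itemize}

Let $E$ be the union of the ground sets of $M_1,\dots,M_k$.
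By adding loops, which changes no basis, we regard each $M_i$ as a matroid on $E$.
An element is \emph{free} in a feasible basis sequence $\mathbb A$ if it lies in no $A_i$.
The set $F(\mathbb A)$ of free elements always has size $n-r$.
An \emph{exchange} replaces some $A_i$ by a basis $A_i-x+y$, where $x\in A_i$ and $y$ is free.
Two feasible basis sequences are adjacent exactly when they differ by an exchange.

The \emph{matroid union} $\bigvee_{i=1}^kM_i$ is the matroid whose bases are the maximal sets of the form $B_1\cup\dots\cup B_k$ with $B_i$ a basis of $M_i$.
Let $K$ be the set of its \emph{coloops}, the elements common to all its bases.
Since the input contains a feasible basis sequence, these bases have size $r$, so they are exactly the unions of feasible basis sequences.
Thus
\[
K=\{e\in E \mid e \text{ is free in no feasible basis sequence}\}.
\]
We use only this description of $K$.

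For feasible basis sequences $\mathbb A$ and $\mathbb L$, define their \emph{disagreement set} by
\[
\Delta(\mathbb A,\mathbb L)=\bigcup_{i=1}^k\,(L_i\setminus A_i).
\]
This set contains no element that is free in $\mathbb L$, and it is empty only if $\mathbb A=\mathbb L$.

\section{Polynomial-time algorithm}

Of the two elements involved in an exchange, one is free before it and the other is free after it.
Hence no exchange moves an element of $K$.
This proves the only-if part of the following characterization.

\begin{theorem}\label{thm:reconfigure}
A feasible basis sequence $\mathbb B$ is reconfigurable to a feasible basis sequence $\mathbb B'$ if and only if $K\cap B_i=K\cap B_i'$ for all $i\in[k]$.
In that case, $|\Delta(\mathbb B,\mathbb B')|+2(r-|K|)$ exchanges suffice.
\end{theorem}

We describe the follower and the leader in Section~\ref{sec:lemmas} and combine them in Section~\ref{sec:proof}.

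\subsection{The follower and the leader}\label{sec:lemmas}

\begin{lemma}\label{lem:follow}
Let $\langle\mathbb L_0,\dots,\mathbb L_\ell\rangle$ be a reconfiguration sequence and $\mathbb B$ a feasible basis sequence.
Suppose that every element of $\Delta(\mathbb B,\mathbb L_0)$ is free in some $\mathbb L_t$.
Then we can reconfigure $\mathbb B$ to $\mathbb L_\ell$ by at most $|\Delta(\mathbb B,\mathbb L_0)|+\ell$ exchanges, each found with at most $r$ oracle calls.
\end{lemma}

\begin{proof}
A leader $\mathbb L$ runs through $\mathbb L_0,\dots,\mathbb L_\ell$, and a follower $\mathbb A$ starts at $\mathbb B$.
Write $\Delta$ for the current set $\Delta(\mathbb A,\mathbb L)$.
At the start, and after each exchange of the leader, the follower \emph{catches up} as follows.
\begin{quote}
While some $y\in\Delta$ is free in $\mathbb A$, take $i$ with $y\in L_i$, and replace $A_i$ by a basis $A_i-x+y$ with $x\in A_i\setminus L_i$.
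\end{quote}
Such an $x$ exists by (M2), and we find it by trying all candidates.
The exchange removes $y$ from $\Delta$ and, as $x\notin L_i$, adds nothing to $\Delta$.
When the loop stops, we have $F(\mathbb A)\subseteq F(\mathbb L)$, and hence $F(\mathbb A)=F(\mathbb L)$ because the sizes are equal.

Let $\Delta_t$ be the value of $\Delta$ after the follower has caught up with $\mathbb L_t$.
The next exchange of the leader can add only one element to $\Delta$, namely the element $y$ that it inserts.
This $y$ was free for the leader, so it is free for the follower.
We let the follower treat $y$ first, which removes it from $\Delta$ again.
Therefore
\[
\Delta(\mathbb B,\mathbb L_0)\supseteq\Delta_0\supseteq\Delta_1\supseteq\dots\supseteq\Delta_\ell .
\]
Since $\Delta_t$ contains no element that is free in $\mathbb L_t$, the hypothesis gives $\Delta_\ell=\emptyset$.
Thus the follower ends at $\mathbb L_\ell$.
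Each of its exchanges removes an element from $\Delta$, and the leader adds at most $\ell$ elements in total, which gives the bound.
\end{proof}

\begin{lemma}\label{lem:tour}
Given a feasible basis sequence $\mathbb B$, we can compute, in polynomial time and with at most $rn$ oracle calls, the set $K$ and a reconfiguration sequence from $\mathbb B$ to itself of length $2(r-|K|)$ in which every element of $E\setminus K$ is free at some point.
\end{lemma}

\begin{algorithm}[ht]
\DontPrintSemicolon
$\mathbb L\gets\mathbb B$, \ $R\gets F(\mathbb B)$\;
\lForEach{$y\in F(\mathbb B)$}{$\Visit(y)$}
\Proc{$\Visit(y)$}{
  \ForEach{$i\in[k]$ \textnormal{and} $x\in B_i$}{
    \If{$x\notin R$ \textnormal{and} $L_i-x+y$ \textnormal{is a basis of} $M_i$}{
      $R\gets R+x$\;
      $L_i\gets L_i-x+y$\;
      $\Visit(x)$\;
      $L_i\gets L_i-y+x$\;
    }
  }
}
\caption{The depth-first tour of the leader.}\label{alg:tour}
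\end{algorithm}

\begin{proof}
Run Algorithm~\ref{alg:tour}.
Only elements of $R$ are moved, so $L_i\setminus R=B_i\setminus R$ holds throughout.
Each call $\Visit(y)$ starts with $y$ free, and it restores $\mathbb L$ before its next test and before returning.
Hence every update of $\mathbb L$ is an exchange, and $\mathbb L$ ends at $\mathbb B$.

From now on, let $R$ denote the final set.
Each element of $R$ is visited exactly once and is free at that moment; in particular, $R\cap K=\emptyset$.
The algorithm makes at most $r|R|$ oracle calls and exactly $2|R\setminus F(\mathbb B)|=2(r-|E\setminus R|)$ exchanges.
It remains to show that $E\setminus R\subseteq K$.

Fix $i$, and take circuits and closures in $M_i$.
We claim that every $y\in R$ lies in $S=\cl(B_i\cap R)$, by induction on the order in which the visits start.
Consider $L_i$ at the start of $\Visit(y)$, and let $x\in C(L_i,y)-y$.
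\begin{itemize}
\item If $x\in B_i$, then by (M1) this call puts $x$ into $R$ unless it is already there. So $x\in B_i\cap R\subseteq S$.
\item If $x\notin B_i$, then $x$ was inserted into $L_i$ by the call $\Visit(x)$, which started earlier. So $x\in S$ by induction.
\end{itemize}
Thus $y\in S$ by (M3), as claimed.

Now let $\mathbb A$ be any feasible basis sequence.
The claim and (M3) give $|A_i\cap R|\le|B_i\cap R|$ for every $i$.
Summing over $i$, we obtain
\[
|F(\mathbb A)\cap R|\ \ge\ |F(\mathbb B)\cap R|\ =\ n-r\ =\ |F(\mathbb A)|.
\]
Hence $F(\mathbb A)\subseteq R$ for every $\mathbb A$, that is, $E\setminus R\subseteq K$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:algorithm} and~\ref{thm:reconfigure}}\label{sec:proof}

Apply Lemma~\ref{lem:tour} to $\mathbb B'$ to obtain $K$ and a tour from $\mathbb B'$ to itself.
If $K\cap B_i\ne K\cap B_i'$ for some $i$, the answer is no, as observed before Theorem~\ref{thm:reconfigure}.
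Otherwise $\Delta(\mathbb B,\mathbb B')$ is disjoint from $K$, so each of its elements is free at some point of the tour.
Lemma~\ref{lem:follow} then reconfigures $\mathbb B$ to $\mathbb B'$ by at most
\[
|\Delta(\mathbb B,\mathbb B')|+2(r-|K|)\ \le\ 3r
\]
exchanges.
The computation takes polynomial time and at most $rn+3r^2\le4rn$ oracle calls.
\qed

\begin{remark}
The characterization alone, without the length bound, does not even need Lemma~\ref{lem:tour}.
For each $e\notin K$, choose a feasible basis sequence in which $e$ is free.
Let $\mathbb B'$ catch up with it, which frees $e$, and then undo these exchanges.
Concatenating these round trips gives a tour to which Lemma~\ref{lem:follow} applies.
\end{remark}

\begin{remark}\label{rem:lower}
A small version of the path gadget in the hardness proof of~\cite{HIKOS} shows that a linear number of exchanges can be necessary.
Let $k=r\ge2$.
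Let $M_i$ be the rank-$1$ uniform matroid on $\{e_{i-1},e_i\}$ for $i\le r-2$, and on $\{e_{r-2},e_{r-1},e_r\}$ for $i\in\{r-1,r\}$.
Put $B_i=\{e_i\}$, and obtain $\mathbb B'$ by swapping the last two bases.
Changing the $i$th basis to $\{e_{i-1}\}$ for all $i\le j$ frees $e_j$, so $K=\emptyset$ and this is a yes-instance.
The last two bases need at least three exchanges, the first of which requires $e_{r-2}$ to be free.
This forces each of the other bases to change and later to change back.
So at least $2r-1$ exchanges are needed, whereas Theorem~\ref{thm:reconfigure} gives $2r+2$.
\end{remark}

\section{Conclusion}

We derived the coloop characterization and the polynomial-time algorithm for \BSR{} from a greedy rule and one depth-first search.
By Theorem~\ref{thm:algorithm} and Remark~\ref{rem:lower}, the largest number of exchanges needed by a yes-instance of total rank $r\ge2$ lies between $2r-1$ and $3r$.
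We leave open whether $2r$ exchanges always suffice.

\end{document}
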